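\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newcommand{\RR}{\mathbf{R}}\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ql}{\overline{\QQ}_\ell}\newcommand{\Zl}{\overline{\ZZ}_\ell}
\renewcommand{\AA}{\mathbf{A}}\newcommand{\Af}{\AA_{F,\mathrm f}}
\newcommand{\Gm}{\mathbf{G}_m}\newcommand{\cO}{\mathcal{O}}
\newcommand{\uk}{\underline{k}}
\newcommand{\stbt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rec}{rec}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
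\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hilbert modular forms of arbitrary weight]{Galois representations for Hilbert modular forms of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demb\'el\'e, Loeffler and Pacetti attach to a non-CM Hilbert eigenform with weights $k_\sigma\ge2$, paritious or not, a Galois representation into the $L$-group of a subgroup of $\Res_{F/E}\GL_2$, with the expected Satake parameters.

We show that every cuspidal Hilbert eigenform with weights $k_\sigma\ge1$ has a two-dimensional Galois representation, after twisting by a character of the id\`eles which need not be automorphic. From it we obtain the representations predicted by Buzzard and Gee for all groups with the same adjoint group, and we study them at the ramified places and above $\ell$. We do the same for regular cusp forms on $\GL_n$, assuming neither self-duality nor irreducibility. We also show that the hypothesis of $L$-algebraicity cannot be weakened.
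\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background}
Let $\Pi$ be the automorphic representation of a cuspidal Hilbert eigenform of weight $\uk=(k_\sigma)$ over a totally real field $F$. Some twist of $\Pi$ is $L$-algebraic, in the sense of Buzzard and Gee \cite{BG}, exactly when $\uk$ is \emph{paritious}, that is, when the $k_\sigma$ all have the same parity. In the other cases $\Pi$ can still become $L$-algebraic on a smaller group, and the conjecture of \cite{BG} then asks for a Galois representation into the $L$-group of that group.

Three earlier results address this when all $k_\sigma\ge2$. Blasius and Rogawski \cite{BR} constructed Galois representations for twists of the base change of $\Pi$ to CM quadratic extensions of $F$. Patrikis \cite{Pat15} patched these to a projective representation over $F$, and treated regular, essentially self-dual cusp forms on $\GL_n$ in the same way. Demb\'el\'e, Loeffler and Pacetti considered, for a subfield $E\subseteq F$, the subgroup $G^*\subseteq\Res_{F/E}\GL_2$ of elements with determinant in $\Gm$. Their main theorem \cite[Theorem 3.5]{DLP} gives a representation of $\Gal(\overline E/E)$ into ${}^LG^*(\Ql)$ with the right Satake parameters, provided that $\Pi$ is not of CM type and is $L$-algebraic on $G^*$. Their proof rests on \cite{BR}, and uses irreducibility to extend a representation from a subgroup of index two. They suggest a version in rank $n$ for essentially self-dual forms, conditional on irreducibility \cite[Remark 4.1]{DLP}.

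\subsection*{Goals of this article}
We strengthen that theorem in four ways.
\begin{enumerate}
\item We attach to $\Pi$ a $\GL_2$-valued representation of $\Gal(\overline F/F)$, with no condition of parity or algebraicity. Its Frobenius traces are the Hecke eigenvalues multiplied by the values of an explicit id\`ele character.
\item We allow all weights $k_\sigma\ge1$. This includes non-paritious forms of partial weight one, which are not cohomological. We also allow CM forms, regular forms on $\GL_n$, and any group with the given adjoint group.
\item We prove local-global compatibility at the ramified places, at the places above $\ell$ and at the real places, to the extent stated below.
\item We prove a converse: in our setting, the existence of the $L$-group valued representations, $L$-algebraicity and $L$-arithmeticity are equivalent.
\end{enumerate}

\begin{main}
Let $E\subseteq F$ be number fields. Let $B$ be $M_n(F)$ with $n\ge2$, or a quaternion algebra over $F$ (in which case $n=2$). Let $H$ be a connected reductive group over $E$ with the same adjoint group as $\Res_{F/E}B^\times$, and $\pi$ an infinite-dimensional $L$-algebraic cuspidal automorphic representation of $H(\AA_E)$. Assume one of the following.
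\begin{itemize}
\item[(R)] $F$ is totally real or CM, and $\pi$ has regular infinitesimal character.
\item[(H)] $F$ is totally real, $n=2$, and $\pi$ comes (see \S\ref{s:lifts}) from a holomorphic Hilbert cusp form with weights $k_\sigma\ge1$.
\end{itemize}
Then for every $\ell$ and $\iota:\CC\cong\Ql$ there is a continuous admissible homomorphism $r:\Gal(\overline E/E)\to{}^LH(\Ql)$ with the following properties.
\begin{enumerate}[(a)]
\item At every finite $w\nmid\ell$, the Frobenius-semisimple Weil--Deligne parameter of $r$ is the Langlands parameter of $\pi_w$ up to monodromy. The two agree exactly if the latter has trivial monodromy, for instance if $\pi_w$ is unramified.
\item In case (R), $r$ is de Rham at every $w\mid\ell$, with the predicted Hodge--Tate cocharacters, and (a) holds at $w$ too. In case (H) the same holds if no local component of the Hilbert form above $w$ is exceptional (see \S\ref{s:setup}).
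\item Complex conjugations have the predicted images, except possibly when $\ell=2$ and $n\ge4$ is even.
\item In case (H) with all $k_\sigma\ge2$, the monodromy operators agree at every finite place. The same holds in case (R) if $F$ is totally real and $\pi$ comes from an essentially self-dual form on $\GL_n$.
\end{enumerate}
\end{main}

So in the situation of \cite{DLP} we obtain the strong form of the conjecture \cite[Conjecture 3.2.2]{BG}, together with local-global compatibility at every place. In case (R) we obtain the strong form for all odd $\ell$. We fall short of complete compatibility in three respects. We do not determine the monodromy operator outside the cases in (a) and (d). We say nothing at exceptional places above $\ell$ in partial weight one. Finally, there is the exception in (c).

The method is a variant of Weil's passage from algebraic Hecke characters to $\ell$-adic ones. Because it produces linear representations, the patching argument of \cite{BR,Sor} and the congruence argument of Wiles and Jarvis \cite{Wil,Jar} apply to them, and irreducibility plays no role. The deep inputs are the known theorems on algebraic cusp forms, which we state where they are used. The preprints \cite{AHTW,BP} are used only above $\ell$, and \cite{CLH} only at real places for $n>2$. Both \cite{BP} and \cite{CLH} rely on the endoscopic classification for classical groups. For Hilbert modular forms none of these three is needed, except for part (b) in partial weight one.

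Section 1 fixes what local-global compatibility means and treats tori. Section 2 introduces the twisting characters. The $\GL_n$-valued representations (Theorem \ref{t:linear}) are constructed in Section 3 for regular weights and in Section 4 for partial weight one. Section 5 proves the Main Theorem and Section 6 the converse. Section 7 compares the result with earlier constructions and works out an example.

\subsection*{Notation}
\begin{itemize}
\item $\Gamma_F$ and $W_F$ are the absolute Galois group and the Weil group of a local or global field $F$. CM fields are totally imaginary.
\item We fix a prime $\ell$ and, except in \S\ref{s:converse}, an isomorphism $\iota:\CC\to\Ql$.
\item Uniformisers $\varpi_v$ correspond to geometric Frobenius elements $\Frob_v$, and $q_v=\Nm(v)$. The cyclotomic character has Hodge--Tate weight $+1$.
\item $\rec$ is the local Langlands correspondence for $\GL_n$, normalised so that an unramified representation corresponds to its Satake parameter $s_v$.
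\item All characters are continuous. A \emph{Hecke character} is a complex character of $\AA_F^\times$ trivial on $F^\times$. We write $\Pi\otimes\xi$ for $\Pi\otimes(\xi\circ\det)$, and $\omega_\Pi$ for the central character of $\Pi$.
\end{itemize}

\section{L-groups}

\subsection{Matching}
Let $H$ be a connected reductive group over a number field $E$, and ${}^LH=\hat H\rtimes\Gamma_E$. A homomorphism from a Galois or Weil group to ${}^LH$ is \emph{admissible} if it is compatible with the maps to $\Gamma_E$. Conjugacy always means conjugacy under $\hat H$.

A \emph{system of parameters} $\phi=(\phi_w)$ is a conjugacy class of Langlands parameters for each place $w$ of $E$, in Weil--Deligne form when $w$ is finite. It need not come from an automorphic representation. At an infinite place we can write $\phi_w(z)=z^\lambda\bar z^\mu$ for $z\in\CC^\times$. This defines a Harish-Chandra parameter $\lambda_\sigma$ for each $\sigma:\overline E\hookrightarrow\CC$, and $\phi$ is \emph{$L$-algebraic} if all the $\lambda_\sigma$ are cocharacters \cite[\S\S2.3, 3.1]{BG}.

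\begin{definition}
Let $r_w:\Gamma_{E_w}\to{}^LH(\Ql)$ be continuous and admissible. If $w\mid\ell\infty$, assume that $\phi$ is $L$-algebraic. We say that $r_w$ \emph{matches} $\phi$ at $w$ if the relevant condition below holds.
\begin{enumerate}[(i)]
\item For finite $w\nmid\ell$: the Frobenius-semisimplified Weil--Deligne parameter of $r_w$ is conjugate to $\iota\phi_w$.
\item For $w\mid\ell$: $r_w$ is de Rham, its Hodge--Tate cocharacter at $\iota\sigma$ is $\lambda_\sigma$ whenever $\iota\sigma$ induces $w$, and (i) holds for Fontaine's Weil--Deligne parameter.
\item For real $w$: the image of complex conjugation is conjugate to $\iota\alpha_w$, where $\alpha_w$ is the involution $\lambda(i)\mu(i)\phi_w(j)$ and $W_\RR=\CC^\times\sqcup\CC^\times j$.
\end{enumerate}
There is no condition at complex places. We say that $r_w$ \emph{weakly matches} $\phi$ if the same holds after the monodromy operators are discarded.
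\end{definition}

Conjecture 3.2.2 of \cite{BG} asks for a global $r$ which matches an $L$-algebraic $\pi$ at the real places and at the unramified places prime to $\ell$. Above $\ell$ it asks that $r$ be de Rham with the cocharacters in (ii), and crystalline where $\pi$ is unramified.

The invariants in the definition commute with restriction to open subgroups and with homomorphisms of the target. So matching and weak matching have two formal properties.
\begin{itemize}
\item[(F1)] They are preserved by any map ${}^LH\to{}^LH'$ induced by a $\Gamma_E$-equivariant homomorphism $\hat H\to\hat H'$.
\item[(F2)] If $H=\Res_{F/E}H_0$, Shapiro's lemma gives a bijection $\Ind_{F/E}$ from classes of admissible homomorphisms, or of parameters, for $H_0$ to those for $H$; see \cite[\S1.4]{DLP}. Under it, matching at $w$ is equivalent to matching at all $v\mid w$.
\end{itemize}

\subsection{Tori}
We use Langlands' correspondence for tori \cite{Lan}, which holds with coefficients in $\Ql^\times$ as well as $\CC^\times$ \cite{Bir}.

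\begin{theorem}\label{t:tori}
Let $T$ be a torus over $E$, and let $C$ be $\CC$ or $\Ql$. For each place $w$ there is an isomorphism $\psi\mapsto[\psi]$ from the group of characters $T(E_w)\to C^\times$ to $H^1_{\mathrm{cts}}(W_{E_w},\hat T(C))$. It is functorial in $T$, and is given by class field theory for induced tori. If $\delta:T(E)\backslash T(\AA_E)\to C^\times$ is a character, some class in $H^1_{\mathrm{cts}}(W_E,\hat T(C))$ restricts to $[\delta_w]$ for every $w$.
\end{theorem}

For $C=\Ql$ the global class comes from $\Gamma_E$, which is the component group of $W_E$.

Call a character $\psi:T(\AA_E)\to\CC^\times$ \emph{algebraic} if it agrees on the identity component of $T(E\otimes\RR)$ with an algebraic character $m$ of $(\Res_{E/\QQ}T)_\CC$. We do not require $\psi$ to be trivial on $T(E)$. Put
\[
\psi^\iota(x)=\iota\bigl(\psi(x)\,m(x_\infty)^{-1}\bigr)\cdot(\iota m)(x_\ell).
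\]
This is a character $T(\AA_E)\to\Ql^\times$, and $\psi^\iota=\iota\psi$ on $T(E)$.

\begin{lemma}\label{l:avatar}
If $\psi$ is algebraic and $\psi^\iota$ takes values in $\Zl^\times$, then for every $w$ the class $[\psi^\iota_w]$ comes from $\Gamma_{E_w}$ and matches the system $([\psi_w])_w$ at $w$.
\end{lemma}

\begin{proof}
For $T=\Gm$ this is immediate if $w\nmid\ell$, and is Lubin--Tate theory if $w\mid\ell$. By (F2) it holds for induced tori.

Let $w$ be finite, so that the assertion involves only $\psi_w$ and $m$. Embed $T$ in an induced torus $P$. Extend $m$ to $P$, and extend $\psi_w$ to a smooth character of $P(E_w)$. The valuation of the resulting extension of $\psi_w^\iota$ is a locally constant homomorphism $a:P(E_w)\to\QQ$ vanishing on $T(E_w)$. After multiplying the extension of $\psi_w$ by $\ell^{-a}$ we may assume $a=0$. Now apply (F1) to $\hat P\to\hat T$.

If $w$ is real, $T_{E_w}$ is a product of copies of $\Gm$, $\Res_{\CC/\RR}\Gm$ and $U(1)$. For the last two $H^1(\Gamma_\RR,\hat T)=0$, so there is nothing to check.
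\end{proof}

\section{Twisting pairs}

From now on $F$ is totally real or CM, and $\Pi$ is a cuspidal automorphic representation of $\GL_n(\AA_F)$.

\subsection{Weights}
Write $\lambda_\sigma=(\lambda_{\sigma,1},\dots,\lambda_{\sigma,n})$ for $\sigma:F\hookrightarrow\CC$. We call $\Pi$ \emph{projectively algebraic} if $\lambda_{\sigma,i}-\lambda_{\sigma,j}\in\ZZ$ for all $\sigma,i,j$, and \emph{regular} if these differences are non-zero for $i\ne j$. The next lemma is a form of Clozel's purity lemma \cite[Lemme 4.9]{Clo}; compare \cite{Pat19}.

\begin{lemma}\label{l:normal}
Let $\Pi$ be projectively algebraic. After twisting by a Hecke character, each archimedean parameter of $\Pi$ restricts on $\CC^\times$ to $\bigoplus_i(z/|z|)^{2\lambda_{\sigma,i}}$ with $\lambda_{\sigma,i}\in\frac12\ZZ$. If $F$ is CM we can also arrange that $\lambda_{\sigma,i}\in\ZZ$.
\end{lemma}

\begin{proof}
We may assume that $\Pi$ is unitary. Let $z^{\lambda_i}\bar z^{\mu_i}$ be the characters occurring at an infinite place $v$. As $\Pi_v$ is unitary and generic, $|\mathrm{Re}(\lambda_i+\mu_i)|<1$, and $-\bar\mu_i$ is one of the $\lambda_j$. So $\lambda_i+\bar\mu_i$ is an integer of absolute value less than $1$, hence zero. The characters are therefore $(z/|z|)^{m_i}(z\bar z)^{t_v}$, with $t_v$ purely imaginary and independent of $i$, and with all $m_i$ of the same parity.

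By Weil's criterion, a character of $(F\otimes\RR)^\times$ extends to a Hecke character if and only if it kills a subgroup of finite index in $\cO_F^\times$. The totally positive units of the maximal totally real subfield have finite index. The existence of $\omega_\Pi$ thus shows that $\prod_v|\cdot|_v^{nt_v}$ satisfies the criterion. Hence so does $\prod_v|\cdot|_v^{t_v}$, and we twist it away. If $F$ is CM, every character $\prod_v(z_v/|z_v|)^{m_v}$ satisfies the criterion, so we can make all the $m_i$ even.
\end{proof}

We call such a $\Pi$ \emph{normalised}. Its central character is algebraic, and has finite order if $F$ is totally real. A normalised Hilbert form has $\lambda_\sigma=\pm(k_\sigma-1)/2$.

\subsection{Pairs of characters}

\begin{definition}
A \emph{twisting pair} consists of characters $\xi:\AA_F^\times\to\CC^\times$ and $\theta:\AA_F^\times\to\Zl^\times$ with $\theta=\iota\xi$ on $F^\times$. It is \emph{adapted} to $\Pi$ if the system of parameters $(\rec(\Pi_v\otimes\xi_v^{-1}))_v$ is $L$-algebraic.
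\end{definition}

Both characters are unramified almost everywhere. Each $\theta_v$ takes unit values, so it can be viewed as a character of $\Gamma_{F_v}$. These local characters need not come from a character of $\Gamma_F$.

\begin{proposition}\label{p:pair}
Let $F$ be totally real and $a_\sigma\in\frac12\ZZ$. There is a twisting pair such that $\xi_\infty(x)=\prod_\sigma|x_\sigma|^{a_\sigma}$, such that $\xi_v=1$ for finite $v\nmid\ell$, and such that $\theta$ is trivial at infinity and takes values in a finite extension of $\QQ_\ell$.
\end{proposition}

\begin{proof}
On a small open subgroup $U\subseteq\widehat\cO_F^\times$ define
\[
\kappa(x)=\exp\Bigl(\sum_\sigma a_\sigma\log(\iota\sigma)(x_\ell)\Bigr).
\]
On $F^\times\cap U$ the characters $\kappa$ and $\iota\xi_\infty$ have the same fourth power, so they agree on a subgroup of finite index. By Chevalley's theorem that subgroup contains a congruence subgroup of $\cO_F^\times$. After shrinking $U$, we can therefore extend $\kappa$ to $F^\times U\subseteq\Af^\times$ so that $\kappa=\iota\xi_\infty$ on $F^\times$. This subgroup is open and of finite index, and we extend $\kappa$ further to $\Af^\times$.

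An $\ell$-adic field has finitely many quadratic extensions, so $\kappa$ takes values in a finite extension of $\QQ_\ell$. The formula $|\kappa(x)|_\ell=\prod_\sigma|\iota\sigma(x_\ell)|_\ell^{a_\sigma}$ holds on $F^\times U$, hence everywhere. Define $\xi_{\mathrm f}(x)$ to be this positive real number, which is a rational power of $\ell$. Then $\xi=\xi_\infty\xi_{\mathrm f}$ and $\theta=\kappa\cdot\iota\xi_{\mathrm f}$ have the required properties.
\end{proof}

If $(\xi,\theta)$ is adapted to $\Pi$ and $\chi$ is a Hecke character, then $(\xi\chi,\theta)$ is adapted to $\Pi\otimes\chi$. So by Lemma \ref{l:normal} and Proposition \ref{p:pair}, every projectively algebraic $\Pi$ has an adapted pair. For a normalised Hilbert form, the pair can be chosen to depend only on the parities of the $k_\sigma$.

\begin{definition}
Let $(\xi,\theta)$ be adapted to $\Pi$. A continuous semisimple representation $\rho:\Gamma_F\to\GL_n(\Ql)$ is \emph{attached to} $(\Pi;\xi,\theta)$ if
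\begin{equation}\label{e:match}
\rho|_{\Gamma_{F_v}}\otimes\theta_v^{-1}\quad\text{matches}\quad\Pi\otimes\xi^{-1}\quad\text{at }v
\end{equation}
for almost all $v$. Such a $\rho$ is unique up to isomorphism. When it exists, we say that $\Pi$ is \emph{good} at a place $v$ if \eqref{e:match} holds there, and \emph{weakly good} if it holds weakly.
\end{definition}

\begin{lemma}\label{l:indep}
The existence of $\rho$, and the sets of good and weakly good places, do not depend on the adapted pair.
\end{lemma}

\begin{proof}
Let $(\xi',\theta')$ be a second adapted pair. Then $\psi=\xi/\xi'$ is algebraic. The character $\delta=\psi^\iota\theta'/\theta$ is trivial on $F^\times$, so it is a character of $\Gamma_F$. In particular $\psi^\iota$ takes unit values. For $\rho'=\rho\otimes\delta$ we have
\[
\rho'|_{\Gamma_{F_v}}\otimes\theta_v'^{-1}=(\rho|_{\Gamma_{F_v}}\otimes\theta_v^{-1})\otimes\psi_v^\iota,
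\qquad \Pi\otimes\xi'^{-1}=(\Pi\otimes\xi^{-1})\otimes\psi .
\]
Now apply Lemma \ref{l:avatar}.
\end{proof}

So these notions are unchanged if $\Pi$ is twisted by a Hecke character. For $L$-algebraic $\Pi$ they are the usual ones, as the pair $(1,1)$ shows.

\section{Galois representations}

\subsection{Setup}\label{s:setup}
We say that $\Pi$ has \emph{type (R)} if it is regular and projectively algebraic. We say that it has \emph{type (H)} if $F$ is totally real, $n=2$, and a twist of $\Pi$ is generated by a holomorphic Hilbert cusp form with weights $k_\sigma\ge1$. A generic representation of $\GL_2(F_v)$ is \emph{exceptional} if it is a twist of the Steinberg representation, a principal series attached to two equal characters, or a non-dihedral supercuspidal. The last case occurs only for $v\mid2$.

\begin{theorem}\label{t:linear}
Let $\Pi$ have type (R) or (H), and let $(\xi,\theta)$ be adapted to it. Then there is a representation $\rho:\Gamma_F\to\GL_n(\Ql)$ attached to $(\Pi;\xi,\theta)$. Moreover:
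\begin{enumerate}[(i)]
\item $\Pi$ is weakly good at every finite $v$, except possibly when $\Pi$ is not regular, $v\mid\ell$ and $\Pi_v$ is exceptional.
\item $\Pi$ is good at each weakly good finite place where $\rec(\Pi_v)$ has trivial monodromy.
\item If $F$ is totally real and $\Pi$ is regular and essentially self-dual, then $\Pi$ is good at every finite place.
\item $\Pi$ is good at the real places, except possibly when $\ell=2$ and $n\ge4$ is even.
\end{enumerate}
\end{theorem}

Part (ii) is formal. The representation $\Pi_v$ is generic. So if $\rec(\Pi_v)$ has trivial monodromy, no two of its irreducible constituents differ by $|\cdot|_v$, and the underlying representation of $W_{F_v}$ admits no non-zero monodromy operator. In this section we prove the rest of the theorem for type (R).

\subsection{Representations over CM fields}

\begin{theorem}\label{t:CM}
Let $\Pi'$ be a cuspidal representation of type (R) over a CM field. Then $\Pi'$ has an attached representation and is weakly good at all finite places. If a twist of $\Pi'$ is conjugate self-dual, with all its $\lambda_{\sigma,i}$ in $\ZZ$ or all in $\frac12+\ZZ$, then $\Pi'$ is good at all finite places.
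\end{theorem}

\begin{proof}
By Lemmas \ref{l:normal} and \ref{l:indep} we may assume that $\Pi'$ is $L$-algebraic, so that $\Pi'\otimes\|\cdot\|^{(n-1)/2}$ is regular algebraic in Clozel's sense. Existence is then proved in \cite{HLTT,Sch}. Weak goodness is the main theorem of \cite{Var} away from $\ell$, and \cite[Theorem 1.2.1]{AHTW} above $\ell$. In the last case the regular algebraic twist can be taken polarisable, and the assertion is \cite[Theorem 2.1.1]{BLGGT}, completed by \cite{Car12,Car14}.
\end{proof}

Now let $F$ be totally real. Let $\mathcal M$ be the set of fields $M=FK$, with $K$ imaginary quadratic, for which the base change $\Pi_M$ is cuspidal. This excludes finitely many $K$ \cite{AC}, so each finite place of $F$ splits in infinitely many $M\in\mathcal M$. For such a family the patching lemma \cite{Sor} says the following. Suppose given continuous semisimple representations $\rho_M$ of $\Gamma_M$, each isomorphic to its conjugate under $\Gal(M/F)$, such that $\rho_M$ and $\rho_{M'}$ are isomorphic on $\Gamma_{MM'}$. Then there is a continuous semisimple representation of $\Gamma_F$ restricting to every $\rho_M$.

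\begin{proof}[Existence and part (i) for type (R)]
For $M\in\mathcal M$, the characters $\xi\circ\Nm_{M/F}$ and $\theta\circ\Nm_{M/F}$ form a twisting pair adapted to $\Pi_M$. Theorem \ref{t:CM} gives a representation $\rho_M$ attached to $\Pi_M$ and this pair. For almost all places $u$ of $M$, lying over $v$ with residue degree $f$, the eigenvalues of $\rho_M(\Frob_u)$ are those of
\[
\Bigl(\theta_v(\varpi_v)\,\iota\bigl(\xi_v(\varpi_v)^{-1}s_v\bigr)\Bigr)^{f}.
\]
The class inside the brackets depends only on $v$. So the Chebotarev density theorem gives both hypotheses of the patching lemma, and we obtain $\rho$. Given a finite place $v$, choose $M$ in which it splits. Condition \eqref{e:match} at $v$ is then the same as the condition for $\rho_M$ at a place above $v$, so it holds weakly. By the argument for (ii) it holds exactly at almost all $v$.
\end{proof}

\begin{proof}[Proof of part (iii)]
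Normalise $\Pi$ and write $\Pi\cong\Pi^\vee\otimes\omega$. Since $\omega^n=\omega_\Pi^2$, the character $\omega$ has finite order. We claim that $(-1)^{2\lambda_{\sigma,i}}\omega_\sigma(-1)$ is independent of $\sigma$. For odd $n$ both factors are $1$, because $\lambda_\sigma$ is stable under negation and so contains $0$. For even $n$ we follow \cite{Pat15}. By descent to a general spin group \cite[Theorem 2.3]{Pat15}, the archimedean parameters preserve non-degenerate bilinear forms with multipliers $\omega_\sigma$, and these forms are all symmetric or all alternating. By regularity, each two-dimensional summand $\Ind_{\CC^\times}^{W_\RR}(z/|z|)^{2\lambda}$ is a non-degenerate subspace. On it a symmetric form has multiplier $\mathrm{sgn}^{2\lambda}$, and an alternating form has multiplier $\mathrm{sgn}^{2\lambda+1}$. This proves the claim.

For $M\in\mathcal M$, choose a unitary Hecke character $\chi$ of $M$ restricting to $\omega$ on $\AA_F^\times$. Then $\chi_\sigma(z)=(z/|z|)^{m_\sigma}$ with $(-1)^{m_\sigma}=\omega_\sigma(-1)$. The representation $\Pi_M\otimes\chi^{-1}$ is conjugate self-dual, and by the claim its exponents $\lambda_{\sigma,i}\mp m_\sigma/2$ lie in a single class of $\frac12\ZZ/\ZZ$. So $\Pi_M$ is good at all finite places by Theorem \ref{t:CM}. As before, choose $M$ split at the given place.
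\end{proof}

\subsection{Complex conjugation}

\begin{proof}[Proof of part (iv)]
This argument also covers type (H), once $\rho$ is known to exist. Normalise $\Pi$, use the pair of Proposition \ref{p:pair}, and let $c$ be a complex conjugation at $v$. The parameter of $\Pi_v$ is a sum of representations induced from $\CC^\times$ and at most one character. So $\alpha_v$ has trace $0$ for even $n$, and trace $\pm1$ for odd $n$. By Chebotarev, $\det\rho=(\omega_\Pi\xi^{-n})^\iota\theta^n$, so Lemma \ref{l:avatar} gives $\det\rho(c)=\det\alpha_v$. This settles the case $n=2$. For odd $n$ the representation $\Pi$ is $L$-algebraic, so $\tr\rho(c)=\pm1$ by \cite[Theorem 1.1]{CLH}, and the determinant fixes the sign.

Let $n$ be even and $\ell$ odd. Let $X_U$ be the locally symmetric space for $\GL_n/F$ of small level $U$. By \cite[Theorem 1.2]{CLH}, in the Galois representation of any Hecke eigensystem occurring in $H^*(X_U,\overline{\mathbf F}_\ell)$, the eigenvalues $1$ and $-1$ of $c$ both have multiplicity $n/2$. So it suffices to show that a twist of the reduction of $\rho$ arises in this way.

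Put $\xi'=\xi\|\cdot\|^{1/2}$. By \cite[Lemme 3.14]{Clo}, $\Pi_\infty\otimes\xi_\infty'^{-1}$ has non-zero relative Lie algebra cohomology with coefficients in some algebraic representation $V$. There is no sign condition, since $n$ is even. So $\Pi_{\mathrm f}^U$ occurs in the cohomology of $X_U$ with coefficients in the representation $W=V\otimes\xi_\infty'^{-1}$ of $\GL_n(F)$. Here we use the injectivity of cuspidal cohomology \cite{Bor81}. It applies to $W$ because each arithmetic group involved is, up to finite index, the product of a subgroup of $\SL_n(F)$, on which $W$ is algebraic, and a group of central units acting trivially.

Let $\kappa=\theta/\iota\xi'_{\mathrm f}$, so that $\kappa=\iota\xi'_\infty$ on $F^\times$. Then $\iota W$ is the restriction to $\GL_n(F)$ of the continuous representation
\[
W_\ell(g)=\kappa(\det g)^{-1}(\iota V)(g_\ell)
\]
of $\GL_n(\Af)$. Multiplying sections by $W_\ell(g)^{-1}$ identifies our local system with the one attached to $W_\ell|_U$. It turns the Satake parameters $\iota s_v$ into $\kappa(\varpi_v)\iota s_v$, which has the eigenvalues of $\iota(q_v^{1/2})\rho(\Frob_v)$. Choose a $U$-stable lattice in $W_\ell$. The reduction of this eigensystem occurs in the cohomology of the reduced lattice, on which some open normal subgroup $U'$ acts trivially. By the Hochschild--Serre spectral sequence it occurs in $H^*(X_{U'},\overline{\mathbf F}_\ell)$. Its Galois representation is a cyclotomic twist of the reduction of $\rho$.
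\end{proof}

\section{Partial weight one}

We now prove existence and part (i) of Theorem \ref{t:linear} for type (H). In this section we identify $\CC$ with $\Ql$ by $\iota$, and $|\cdot|$ is the $\ell$-adic absolute value.

\subsection{Fourier coefficients}
For $\gamma=\stbt abcd\in\GL_2^+(F)$ put $(f|\gamma)(\tau)=(\det\gamma)^{\uk/2}(c\tau+d)^{-\uk}f(\gamma\tau)$, where $\tau$ lies in a product of upper half-planes. A Hilbert modular form of weight $\uk$ is a function $f(g,\tau)$, with $g\in\GL_2(\Af)$, which is holomorphic in $\tau$ (and at the cusps), is right invariant under an open subgroup, and satisfies $f(\gamma g,-)=f(g,-)|\gamma^{-1}$. This is weight $(\uk,1-\uk/2)$ in the notation of \cite{DLP}. Let $S_{\uk}$ be the space of cusp forms. Its constituents are normalised, and we may assume that $\Pi$ is one of them. Write
\[
f(g,\tau)=\sum_{\alpha\in F}c(\alpha,g)\,e^{2\pi i\tr(\alpha\tau)} .
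\]

We need two standard facts about classical forms on congruence subgroups of $\SL_2(F)$. Neither involves parity.
\begin{itemize}
\item[(Q1)] The forms of a given weight on a principal congruence subgroup have a basis whose Fourier coefficients are integers of a number field. The operators $|\gamma$ preserve the forms with algebraic coefficients. See \cite[\S1]{Shi} and \cite[\S6]{Rap}.
\item[(Q2)] There is a form $A_0$ of positive even parallel weight such that the expansion of $A_0|\gamma$ is congruent to $1$ modulo $\ell$ for all $\gamma\in\GL_2^+(\cO_F\otimes\ZZ_{(\ell)})$. One takes a lift of a suitable power of the Hasse invariant; see \cite[\S\S7, 11]{AG}.
\end{itemize}

\begin{lemma}\label{l:rational}
The numbers $(\tr s_v)^2$ and $\det s_v$ lie in a fixed number field. In particular, the $\tr s_v$ lie in a finite extension of $\QQ_\ell$.
\end{lemma}

\begin{proof}
The $\det s_v$ are values of a character of finite order. By (Q1), the forms with algebraic coefficients give a $\GL_2(\Af)$-stable $\overline\QQ$-structure on $S_{\uk}$. By multiplicity one we can choose the new vector $f$ of $\Pi$ in it, and then each $f(g,-)$ has coefficients in a number field.

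Put $c(y)=c(1,\stbt y001)$. Let $y_1,\dots,y_s$ be finite id\`eles representing the narrow class group. If $y\in\beta y_i\widehat\cO_F^\times$ with $\beta\in F$ totally positive, then $c(y)=\beta^{-\uk/2}c(\beta,\stbt{y_i}001)$. So all the $c(y)^2$ lie in one number field. Finally, $\tr s_v=q_v^{1/2}c(\varpi_vy_0)/c(y_0)$, where $y_0$ generates the inverse different.
\end{proof}

Let $\Af^\ell$ denote the finite ad\`eles away from $\ell$, and define
\[
\|f\|=\sup\{|c(\alpha,g)|:\alpha\in F,\ g\in\GL_2(\Af^\ell)\}.
\]
We use the same notation for sums of forms of different weights. Clearly $\|ff'\|\le\|f\|\,\|f'\|$, and $\|f\|$ is invariant under right translation by $\GL_2(\Af^\ell)$.

\begin{lemma}\label{l:norm}
Every non-zero form $f$ has $0<\|f\|<\infty$. There is a form $A$ of level $\GL_2(\widehat\cO_F)$ and positive even parallel weight $h$ with $\|A-1\|<1$.
\end{lemma}

\begin{proof}
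Positivity follows from weak approximation at $\ell$. Let $f$ have level $U_\ell U^\ell$, and let $\Delta$ be the group of upper triangular elements of $\GL_2^+(F)$ lying in $U_\ell$. By the Iwasawa decomposition and the finiteness of ray class groups, $\Delta$ has finitely many orbits on $\GL_2(\Af^\ell)/U^\ell$. The diagonal entries of elements of $\Delta$ are units at $\ell$. So moving $g$ within an orbit permutes the coefficients and multiplies them by $\ell$-adic units. Each single expansion is bounded by (Q1), so $\|f\|<\infty$.

Choose representatives $g_i\in\GL_2(\Af^\ell)$ of $\GL_2^+(F)\backslash\GL_2(\Af)/\GL_2(\widehat\cO_F)$. The form $A_0$ has finitely many translates under $\GL_2^+(F)\cap g_i\GL_2(\widehat\cO_F)g_i^{-1}$. Let $A(g_i,-)$ be a power of their product, with the powers chosen to make the weights equal. This defines $A$. For $g\in\GL_2(\Af^\ell)$, the form $A(g,-)$ is a product of forms $A_0|\gamma$ with $\gamma$ as in (Q2).
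\end{proof}

\subsection{Places away from $\ell$}
Take the pair $(\xi,\theta)$ of Proposition \ref{p:pair} with $a_\sigma=(k_\sigma-1)/2$. Fix a non-zero $f\in\Pi_{\mathrm f}^U$, with $U=\prod U_v\subseteq\GL_2(\widehat\cO_F)$. Let $S$ be a finite set of places, containing those above $\ell\infty$, outside which $U_v$ is maximal and $\theta$ is unramified. Put
\[
\uk(j)=\uk+h\ell^j,\qquad \epsilon_j=\|A^{\ell^j}-1\|.
\]
Then $\epsilon_j\to0$. As $h$ is even, every constituent of $S_{\uk(j)}$ has type (R), and the same pair $(\xi,\theta)$ is adapted to all of them.

Let $\mathcal H$ be the Hecke algebra of $(\GL_2(\Af^\ell),U^\ell)$ over $\Zl$. Each $z\in\mathcal H$ acts by an integral combination of translations, so $\|z(fA^{\ell^j})-zf\|\le\epsilon_j\|f\|$. Since $fA^{\ell^j}\in S_{\uk(j)}^U$, we obtain
\begin{equation}\label{e:cong}
zS_{\uk(j)}^U=0\ \text{ and }\ zf=e(z)f\quad\Longrightarrow\quad|e(z)|\le\epsilon_j .
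\end{equation}

Let $v\nmid\ell$ be finite and $x\in W_{F_v}$. The function $\Pi_v'\mapsto\theta_v(x)\tr\rec(\Pi'_v)(x)$ depends only on the supercuspidal support, and is regular on the Bernstein variety. So it is given by a central element $z_x\in\mathcal H[1/\ell]$; this use of the Bernstein centre follows \cite{Che}. For $v\notin S$, the element $z_{\Frob_v}$ is $\theta_v(\varpi_v)q_v^{-1/2}$ times the usual Hecke operator, so it lies in $\mathcal H$. Let $\mathbf T$ be the $\ZZ_\ell$-algebra generated by the $z_{\Frob_v}$ for $v\notin S$. Its elements do not increase norms. So by Lemma \ref{l:rational}, the eigenvalue map $e$ sends $\mathbf T$ into the ring of integers $\cO$ of a finite extension of $\QQ_\ell$.

Let $\mathbf T_j$ be the image of $\mathbf T$ in $\operatorname{End}S_{\uk(j)}^U$. It embeds in a product of copies of $\Zl$, one for each constituent with $U$-fixed vectors. The traces of the representations attached to these constituents form a continuous two-dimensional pseudo-character $t_j$ of $\Gamma_F$ with values in this product. It is unramified outside $S$, and by the regular case of the theorem $z_x$ acts by $t_j(x)$ for all $x$ as above. The ring $\mathbf T_j$ is a finite $\ZZ_\ell$-module, so it is closed. By Chebotarev, $t_j$ takes values in $\mathbf T_j$.

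By \eqref{e:cong}, $e$ induces a homomorphism $e_j:\mathbf T_j\to\cO/I_j$, where $I_j=\{a:|a|\le\epsilon_j\}$. The pseudo-characters $e_j\circ t_j$ send $\Frob_v$ to $e(z_{\Frob_v})$ for $v\notin S$, so they are compatible as $j$ varies. Their limit is a continuous two-dimensional pseudo-character $t:\Gamma_F\to\cO$. By \cite[Theorem 1]{Tay}, it is the trace of a continuous semisimple representation $\rho$.

Now fix a finite $v\nmid\ell$ and $x\in W_{F_v}$, and choose $b\ge0$ with $\ell^bz_x\in\mathcal H$. For each $j$ choose $z_j\in\mathbf T$ lifting $t_j(x)$. Then $\ell^b(z_x-z_j)$ kills $S_{\uk(j)}^U$, and \eqref{e:cong} gives $|e(z_x)-t(x)|\le\ell^b\epsilon_j$. Letting $j\to\infty$, we find
\[
\tr\rho(x)=\theta_v(x)\tr\rec(\Pi_v)(x).
\]
As $\xi_v=1$, this says that \eqref{e:match} holds weakly at $v$. By the argument for (ii), $\rho$ is attached to $(\Pi;\xi,\theta)$.

\subsection{Places above $\ell$}
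We use the rank two case of a theorem of Boxer and Pilloni \cite[\S6.11]{BP}. Let $\Pi'$ be a conjugate self-dual cuspidal representation of $\GL_2$ over a CM field, with all $\lambda_{\sigma,i}\in\frac12+\ZZ$. Suppose that it is odd, meaning that $L^S(s,\Pi',\mathrm{As}^-)$ has a pole at $s=1$. Then $\Pi'$ is good at each $u\mid\ell$ where $\rec(\Pi'_u)$ is a direct sum of two distinct characters.

Suppose that $v\mid\ell$ and that $\rec(\Pi_v)$ is such a sum. Choose $M\in\mathcal M$ split at $v$, with quadratic character $\varepsilon_{M/F}$. Let $\Pi'=\Pi_M\otimes\chi^{-1}$ be as in the proof of (iii), with $\omega=\omega_\Pi$. Then $m_\sigma\equiv k_\sigma\bmod2$, so the exponents of $\Pi'$ lie in $\frac12+\ZZ$. Also
\[
L^S(s,\Pi',\mathrm{As}^-)=\zeta_F^S(s)\,L^S(s,\operatorname{Ad}\Pi\otimes\varepsilon_{M/F}),
\]
and the second factor does not vanish at $s=1$. So $\Pi_M$ is good above $v$. Since $\rho|_{\Gamma_M}$ is attached to $\Pi_M$, it follows that $\Pi$ is good at $v$.

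Finally, suppose that $\rec(\Pi_v)$ is irreducible and induced from a character $\mu$ of a quadratic extension of $F_v$. Realise that extension as the completion of a totally real quadratic extension $F'/F$ with $\Pi_{F'}$ cuspidal, and apply the previous case to $\Pi_{F'}$. The de Rham property and the Hodge--Tate weights can be checked over this extension. A two-dimensional Weil--Deligne representation which restricts to the sum of $\mu$ and its distinct conjugate is induced from $\mu$. So $\Pi$ is good at $v$, and Theorem \ref{t:linear} is proved.\qed

\section{The Buzzard--Gee conjecture}

\subsection{Lifting to $\GL_n$}\label{s:lifts}
Let $H$ and $B$ be as in the Main Theorem, and put $G=\Res_{F/E}B^\times$ and $Z=\Res_{F/E}\Gm$. Let $\pi$ be an infinite-dimensional cuspidal representation of $H(\AA_E)$, not yet assumed $L$-algebraic. Set
\[
H_1=G\times_{G^{\mathrm{ad}}}H,\qquad T=H_1/H_1^{\mathrm{der}} .
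\]
The group $H_1$ is a central extension of $H$ by $Z$. Since $G^{\mathrm{der}}$ is simply connected, $H_1^{\mathrm{der}}\to G^{\mathrm{der}}$ is an isomorphism. So $H_1$ embeds in $G\times T$ with the same derived group, and the reduced norm induces a map $\nu:T\to Z$.

Dually, we have an exact sequence $1\to\hat H\to\hat H_1\to\hat Z\to1$, a central subtorus $\hat T\subseteq\hat H_1$, and a map $p:{}^LG\to{}^LH_1$. The torus $\hat T$ surjects onto $\hat Z$, because $Z\to T$ has finite kernel. If $\varphi$ is a local parameter for $G$ and $\chi$ is a character of $Z(E_w)$, both complex or both $\ell$-adic, then functoriality in Theorem \ref{t:tori} gives
\begin{equation}\label{e:twist}
p(\varphi\otimes\chi)=[\chi\circ\nu]\cdot p(\varphi).
\end{equation}

\begin{lemma}\label{l:descent}
An admissible homomorphism to ${}^LH_1$ whose image in ${}^LZ$ is conjugate to the trivial one can be conjugated into ${}^LH$. Two admissible homomorphisms or Weil--Deligne parameters with values in ${}^LH$ are $\hat H$-conjugate if they are $\hat H_1$-conjugate.
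\end{lemma}

\begin{proof}
For the first assertion, lift the conjugating element from $\hat Z$ to $\hat H_1$. For the second, let $\Gamma$ be the finite group through which the source acts on $\hat H_1$. A conjugating element $g\in\hat H_1$ has image in $\hat Z^\Gamma$. This group is connected, since $Z$ is induced, so it is the image of the norm map for $\Gamma$. Hence $\hat T^\Gamma\to\hat Z^\Gamma$ is surjective. We can thus move $g$ into $\hat H$ by an element of $\hat T^\Gamma$, which centralises both parameters.
\end{proof}

By Hilbert's Theorem 90, $H_1\to H$ is surjective on rational and ad\`elic points. So $\pi$ pulls back to a cuspidal representation $\pi_1$ of $H_1(\AA_E)$. By \cite[Theorem 1.1.1]{LS}, a cuspidal representation of a subgroup with the same derived group occurs in the restriction of a cuspidal representation of the larger group. So $\pi_1$ occurs in the restriction of a cuspidal representation $\Pi_B\boxtimes\eta$ of $G\times T$. The representation $\Pi_B$ is not a character, so its Jacquet--Langlands transfer $\Pi$ to $\GL_n(\AA_F)$ is cuspidal. We say that $\pi$ \emph{comes from} $\Pi$.

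Let $\phi_\Pi$ be the system of parameters for $G$ given by $\Pi$, and put
\[
\phi_{1,w}=[\eta_w]\cdot p(\phi_{\Pi,w}).
\]
Its image in ${}^LZ$ is the parameter of $\omega_\Pi\cdot\eta|_Z$, which is trivial because $Z$ acts trivially on $\pi_1$. By Lemma \ref{l:descent} it defines a parameter $\phi_w$ for $H$. This is what we mean by the Langlands parameter of $\pi_w$; it is the construction of Gelbart and Knapp \cite{GK}. It depends only on $\pi_w$. Indeed, two local lifts differ by a character of the form $(\chi\circ\mathrm{nrd})\boxtimes(\chi\circ\nu)^{-1}$, which has no effect by \eqref{e:twist}. At archimedean and unramified places it is the usual parameter, since the correspondence there is compatible with central morphisms \cite[\S\S10--11]{Bor79}.

\subsection{Construction of $r$}

\begin{theorem}\label{t:groups}
Suppose that $\pi$ is $L$-algebraic and comes from $\Pi$, and that $\Pi$ has an attached representation. Then there is a continuous admissible $r:\Gamma_E\to{}^LH(\Ql)$ which matches $\phi$ at every place $w$ such that $\Pi$ is good at all $v\mid w$. It weakly matches $\phi$ at every $w$ such that $\Pi$ is weakly good at all $v\mid w$.
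\end{theorem}

\begin{proof}
Let $\rho$ be attached to $(\Pi;\xi,\theta)$. Let $\phi'$ be the system of parameters for $G$ given by $\Pi\otimes\xi^{-1}$, and put $\psi=\eta\cdot(\xi\circ\nu)$. By \eqref{e:twist},
\begin{equation}\label{e:aut}
\phi_{1,w}=[\psi_w]\cdot p(\phi'_w).
\end{equation}
Both $\phi_1$ and $\phi'$ are $L$-algebraic, and $\hat T$ is a subtorus of $\hat H_1$. So the Harish-Chandra parameters of $\psi$ are cocharacters of $\hat T$; that is, $\psi$ is algebraic. Define
\[
\delta=\psi^\iota\cdot(\theta\circ\nu)^{-1}:T(\AA_E)\to\Ql^\times .
\]
On $T(E)$ we have $\psi^\iota=\iota\psi=\iota\xi\circ\nu=\theta\circ\nu$, so $\delta$ is trivial there. It therefore factors through the component group of $T(E)\backslash T(\AA_E)$, which is profinite. In particular $\delta$ and $\psi^\iota$ take unit values. By Theorem \ref{t:tori} there is a continuous cocycle $d:\Gamma_E\to\hat T(\Ql)$ with local classes $[\delta_w]$. Set
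\[
r_1=d\cdot p(\Ind_{F/E}\rho):\Gamma_E\to{}^LH_1(\Ql).
\]

Let $\rho'_w:\Gamma_{E_w}\to{}^LG(\Ql)$ correspond to the collection $(\rho|_{\Gamma_{F_v}}\otimes\theta_v^{-1})_{v\mid w}$. By \eqref{e:twist}, the restriction of $r_1$ to $\Gamma_{E_w}$ is conjugate to
\begin{equation}\label{e:gal}
[\delta_w]\,[\theta_w\circ\nu]\cdot p(\rho'_w)=[\psi_w^\iota]\cdot p(\rho'_w).
\end{equation}
Suppose that $\Pi$ is good, or weakly good, at all $v\mid w$. By (F2), $\rho'_w$ matches $\phi'$ in the same sense. By Lemma \ref{l:avatar}, $[\psi_w^\iota]$ matches $[\psi]$. Applying (F1) to ${}^L(G\times T)\to{}^LH_1$ and comparing \eqref{e:aut} with \eqref{e:gal}, we see that $r_1$ matches $\phi_1$ at $w$ in that sense.

The image of $r_1$ in ${}^LZ$ corresponds to a character of $\Gamma_F$. This character is trivial at almost all places, hence trivial. By Lemma \ref{l:descent}, $r_1$ is conjugate to a homomorphism $r$ into ${}^LH$. The same lemma shows that the conjugacies of Weil--Deligne parameters and of complex conjugations hold under $\hat H$. Those of Hodge--Tate cocharacters do too, since $\hat H_1=\hat H\cdot\hat T$.
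\end{proof}

\begin{proof}[Proof of the Main Theorem]
The Harish-Chandra parameters of $\pi$ and $\Pi$ have the same pairings with the roots of the dual groups. So $\Pi$ is projectively algebraic, and has type (R) or (H). Apply Theorems \ref{t:linear} and \ref{t:groups}. The kernel of $p$ is central in $\hat G$, so $\phi_w$ has trivial monodromy exactly when every $\rec(\Pi_v)$ with $v\mid w$ does. For (d), recall that every cusp form on $\GL_2$ is essentially self-dual.
\end{proof}

\section{Necessity of $L$-algebraicity}\label{s:converse}

Recall that $\pi$ is \emph{$L$-arithmetic} if there is a number field $\mathcal K\subset\CC$ such that almost all its Satake classes are stable under $\Aut(\CC/\mathcal K)$. Buzzard and Gee conjecture that this is equivalent to $L$-algebraicity. For Hilbert modular forms on $\GL_2$ itself, see \cite[Corollary 3.3]{DLP}.

\begin{theorem}\label{t:converse}
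Suppose that $\pi$ comes from a representation $\Pi$ of type (R) or (H), and fix $\ell$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\pi$ is $L$-algebraic.
\item There is a finite set $S$ of places, containing those above $\ell\infty$, such that for every $\iota:\CC\cong\Ql$ some continuous admissible $r_\iota:\Gamma_E\to{}^LH(\Ql)$ matches $\pi$ outside $S$.
\item $\pi$ is $L$-arithmetic.
\end{enumerate}
\end{theorem}

We use the theorem of Weil and Waldschmidt \cite{Wal}. A Hecke character takes algebraic values at almost all primes if and only if some power of it is algebraic. These values lie in a number field if and only if the character itself is algebraic.

\begin{lemma}\label{l:count}
Let $s_u\in\GL_D(\CC)$ be given for the primes $u$ of a number field $L$ outside a finite set. Suppose that for some $b\ge1$ the characteristic polynomials of the $s_u^b$ are defined over a number field $\mathcal K$. Suppose also that for every $\iota$ there is a continuous semisimple $R_\iota:\Gamma_L\to\GL_D(\Ql)$, unramified at these primes, in which $\Frob_u$ has the eigenvalues of $\iota s_u$. Then the characteristic polynomials of the $s_u$ are defined over a number field.
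\end{lemma}

\begin{proof}
Fix $\iota$, and let $\gamma\in\Aut(\CC/\mathcal K)$. By Chebotarev, $R_\iota$ and $R_{\iota\gamma}$ have the same trace on all $b$-th powers. The image of $R_\iota\oplus R_{\iota\gamma}$ is a compact $\ell$-adic Lie group, so its $b$-th powers contain an open subgroup. Hence the two representations are isomorphic on an open subgroup $\Gamma'\subseteq\Gamma_L$, and $R_{\iota\gamma}$ is a summand of $\Ind_{\Gamma'}^{\Gamma_L}(R_\iota|_{\Gamma'})$. There are thus only countably many possibilities for $R_{\iota\gamma}$. So the coefficients of the characteristic polynomials generate an algebraic extension of $\mathcal K$ with countably many $\mathcal K$-embeddings in $\CC$. Such an extension is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
The Main Theorem gives (i)$\Rightarrow$(ii). For the other implications we may replace $(H,\phi)$ by $(H_1,\phi_1)$, by Lemma \ref{l:descent}. Normalise $\Pi$, changing $\eta$ to compensate.

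Put $M=F$ if $F$ is CM, and otherwise choose $M\in\mathcal M$. The proof of Lemma \ref{l:normal} gives a Hecke character $\chi$ of $M$ such that $\chi^2$ is algebraic and $\Pi'=\Pi_M\otimes\chi^{-1}$ is $L$-algebraic. The characteristic polynomials of the Satake parameters of $\Pi'$ are defined over a number field. For type (R) this is \cite[Th\'eor\`eme 3.13]{Clo}. For type (H) it follows from Lemmas \ref{l:rational} and \ref{l:count}, since Theorem \ref{t:linear} and Lemma \ref{l:indep} give Galois representations for $\Pi'$ for every $\iota$.

Let $L/E$ be a finite Galois extension which contains $M$ and splits $T$. Extend each $E$-embedding $F\hookrightarrow L$ to $M$. For every place $u$ of $L$ we then have
\begin{equation}\label{e:split}
\phi_1|_{W_{L_u}}=\psi_u\cdot p(\phi'_u).
\end{equation}
Here $\phi'_u$ is the $\hat G$-valued tuple of restrictions of parameters of $\Pi'$ along these embeddings, and $\psi:L^\times\backslash\AA_L^\times\to\hat T(\CC)$ is built from $\eta$ and $\chi$. So $\pi$ is $L$-algebraic if and only if the Hecke character $\mu\circ\psi$ is algebraic for every character $\mu$ of $\hat T$.

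(ii)$\Rightarrow$(iii). Let $\mu$ be a character of $\hat H_1$. For $u$ not above $S$, the number $\mu(\phi_1(\Frob_u))$ is an $\ell$-adic unit under every $\iota$, so it is algebraic. By \eqref{e:split}, $\mu\circ\psi$ takes algebraic values at almost all primes. Such $\mu$ give a subgroup of finite index in the character group of $\hat T$. Hence a power of $\psi$ is algebraic.

For each $g\in\Gal(L/E)$, choose finitely many representations $V$ of $\hat H_1\rtimes\langle g\rangle$, defined over a number field, whose characters separate the semisimple $\hat H_1$-classes in $\hat H_1g$. Apply $V$ to the Satake classes over the fixed field of $g$. By \eqref{e:split}, the characteristic polynomials of a fixed power of these matrices are defined over a number field. Lemma \ref{l:count}, with $R_\iota$ the semisimplification of $(\iota V)\circ r_\iota$, shows that their traces lie in a number field. This gives (iii).

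(iii)$\Rightarrow$(i). Let $\mu$ be a character of $\hat T$, and let $V$ be an irreducible representation of $\hat H_1$ on which $\hat T$ acts by $\mu$. For almost all $u$,
\[
\tr V(\phi_1(\Frob_u))=\mu(\psi(\varpi_u))\cdot\tr V\bigl(p(\phi_u'(\Frob_u))\bigr),
\]
and both traces lie in a fixed number field. Under $\iota$, the trace on the right is the trace of $\Frob_u$ in a continuous representation of $\Gamma_L$, built from that of $\Pi'$. The trace of this representation is non-zero on an open subgroup, so after enlarging $L$ it never vanishes. Then $\mu\circ\psi$ takes its values in a number field, so it is algebraic.
\end{proof}

\begin{remark}
A single $\iota$ is not enough in (ii). If $\ell\equiv2\bmod3$, we can choose $\iota$ to send the real cube root of each prime $q\ne\ell$ to its cube root in $\ZZ_\ell$. Then $\|\cdot\|^{1/3}$ matches a cube root of the cyclotomic character at all finite places prime to $\ell$. Twisting an $L$-algebraic form on $\GL_2$ by it gives a counterexample.
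\end{remark}

\section{Relation to earlier constructions, and an example}

\subsection{Earlier constructions}
Suppose that $\Res_{F/E}\SL_n\subseteq H\subseteq\Res_{F/E}\GL_n$. The restriction of a cuspidal $\Pi$ to $H$ contains a cuspidal representation $\pi$ \cite[Theorem 1.1.1]{LS}. In this case $H_1\cong Z\times H$, and we can take $\eta=\omega_\Pi^{-1}\boxtimes1$. So $\pi$ comes from $\Pi$, and $\phi_w$ is the image of the parameter of $\Pi$ in ${}^LH$. For $H=G^*$ the Main Theorem therefore contains \cite[Theorem 3.5]{DLP}, and it proves the generalisation suggested in \cite[Remark 4.1]{DLP}. For $H=\SL_n$ it gives the projective representations of \cite{Pat15} without self-duality.

By Tate's theorem, any such projective representation has linear lifts. Patrikis studies these lifts, and their failure to be geometric, in \cite{Pat19}. Theorem \ref{t:linear} describes the Frobenius elements of a lift exactly, and this is what the construction of $r$ requires. In characteristic $\ell$, Diamond and Sasaki \cite{DS} attach two-dimensional representations to eigenforms of arbitrary weight.

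\subsection{An explicit example}
Consider the eigenform of weight $(4,3)$ over $F=\QQ(\sqrt2)$ computed in \cite[\S7]{DLP}. It has level $(5-3\sqrt2)$, a prime above $7$, and quadratic character $\varepsilon$. Let $\sigma_1,\sigma_2$ send $\sqrt2$ to $\sqrt2,-\sqrt2$. If $\varpi$ is a totally positive generator of a prime $\mathfrak p\nmid7$, then in the normalisation used there $(\sigma_1\varpi/\sigma_2\varpi)^{1/4}s_{\mathfrak p}$ has characteristic polynomial
\[
X^2-t(\varpi)X+\sigma_1(\varpi)^3\sigma_2(\varpi)^2\varepsilon(\varpi).
\]
The tabulated eigenvalue $t(\varpi)$ depends on the generator: $t(u^2\varpi)=\sigma_1(u)t(\varpi)$ for $u=1+\sqrt2$.

Take $\ell=7$, choose $\iota$ with $\iota(\sqrt2)\equiv3\bmod7$, and put $j=\iota\sigma_1:F\to\QQ_7$. For $x\in\ZZ_7^\times$, let $\langle x\rangle$ be the unique square in $\ZZ_7^\times$ with $\langle x\rangle^2=\pm x$. As $j(u)\equiv4$ is a square, $\langle j(u^2)\rangle=j(u)$. Put $\xi_\infty(x)=|x_1/x_2|^{1/4}$. The field $F$ has narrow class number one, and its totally positive units are the powers of $u^2$. So
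\[
\kappa(\beta x)=\iota\xi_\infty(\beta)\,\langle j(x_7)\rangle\qquad(\beta\in F\text{ totally positive},\ x\in\widehat\cO_F^\times)
\]
is a well-defined character of $\Af^\times$. It gives an adapted pair as in Proposition \ref{p:pair}, with $\theta_\infty$ the sign character that makes $\theta=\iota\xi$ on all of $F^\times$. Theorem \ref{t:linear} yields $\rho:\Gamma_F\to\GL_2(\overline\QQ_7)$, unramified at all $\mathfrak p\nmid7$, in which $\Frob_{\mathfrak p}$ has characteristic polynomial
\[
X^2-\frac{\iota\,t(\varpi)}{\langle j(\varpi)\rangle}\,X+\Bigl(\frac{\Nm\mathfrak p}{7}\Bigr)(\Nm\mathfrak p)^2 .
\]
One sees directly that this polynomial does not depend on the generator $\varpi$, and that $\det\rho$ is totally odd, as Theorem \ref{t:linear}(iv) requires.

\end{document}
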